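\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sS}{\mathscr S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exponentially many maximum symmetric rank-distance codes}
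\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-code in the space $\sS_n(q)$ of symmetric bilinear forms on $\F_q^n$ is a set of forms whose pairwise differences have rank at least $d$. Schmidt determined the largest size of an additive $d$-code, but for $4\le d\le n-2$ only a handful of codes of that size have been found. We prove that the number of inequivalent maximum additive $d$-codes grows exponentially with $n$ whenever $3\le d<n$ and $n\equiv q\not\equiv d\pmod 2$. For fixed $q$, our lower bounds have order $q^{n/2}/n$ if $q$ is odd and $q^n/n$ if $q$ is even, and we decide exactly when two of our codes are equivalent. For all odd $q$ and all odd $d$ with $3\le d\le n$, we also construct maximum $d$-codes that are not equivalent to additive codes. These include non-additive perfect codes for every odd $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

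Let $q=p^e$ with $p$ prime, and write $\sS_n(q)$ for the space of symmetric bilinear forms on an $n$-dimensional vector space over $\F_q$. A subset $\cC$ of $\sS_n(q)$ is a \emph{$d$-code} if $\rank(A-B)\ge d$ for any two distinct $A,B\in\cC$. It is \emph{additive} if it is a subgroup of $\sS_n(q)$. The basic bound is due to Schmidt \cite{S10,S15,S20}.

\begin{theorem}\label{th:bound}
Let $\cC$ be a $d$-code in $\sS_n(q)$, and assume that $d$ is odd or $\cC$ is additive. Then
\begin{equation}\label{eq:bound}
|\cC|\le
\begin{cases}
q^{n(n-d+2)/2}, & \text{if $n-d$ is even},\\
q^{(n+1)(n-d+1)/2}, & \text{if $n-d$ is odd}.
\end{cases}
\end{equation}
\end{theorem}

We call a code as in Theorem \ref{th:bound} \emph{maximum} if it attains \eqref{eq:bound}. Schmidt showed that maximum codes always exist. For even $n-d$ he used the forms
\begin{equation}\label{eq:schmidt}
\Tr\Big(a_0xy+\sum_{i=1}^{(n-d)/2}a_i\big(xy^{q^{si}}+x^{q^{si}}y\big)\Big),\qquad a_i\in\F_{q^n},
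\end{equation}
on $\F_{q^n}$, where $\gcd(s,n)=1$. For odd $n-d$ he \emph{punctured} a maximum $(d+2)$-code in $\sS_{n+1}(q)$, that is, he restricted its forms to a hyperplane. The multiplicative group of the field permutes the hyperplanes transitively and preserves \eqref{eq:schmidt}. So these constructions give at most $n$ inequivalent codes for given $q,n,d$.

It is natural to ask how many maximum codes there are. Additive ones with $d=n$ correspond to commutative semifields. For suitable $n$, Kantor \cite{Kantor} in characteristic two and G\"olo\u{g}lu and K\"olsch \cite{GK} in odd characteristic found at least exponentially many of these. Semifields also yield codes with $d=n-1$ by puncturing, and with $d=3$ by duality. New codes with $d=2$ appear in \cite{LLTZ,Zhou}.

In the range $4\le d\le n-2$, the only further construction we know of is that of Tang and Zhou \cite{TZ}. They obtained maximum $(n-2)$-codes for odd $q$ and $n=6,8,10$, and they expected the construction to work for all even $n\ge 6$. For Hermitian forms, Santonastaso and Zhou \cite{SZ26} recently found many inequivalent codes, with lower bounds that grow with the size of the field.

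Our main result shows that symmetric maximum codes are abundant over any fixed field.

\begin{theorem}\label{th:main}
Let $q=p^e$ and $3\le d<n$.
\begin{itemize}
\item[(a)] If $q$ and $n$ are odd and $d$ is even, then $\sS_n(q)$ contains at least
\[
\frac{q^{(n+1)/2}+1}{2e(n+1)}
\]
pairwise inequivalent maximum $\F_q$-linear $d$-codes.
\item[(b)] If $q$ and $n$ are even, $d$ is odd and $(q,n,d)\ne(2,4,3)$, then $\sS_n(q)$ contains at least
\[
\frac{q^{n}}{e(n+1)(q-1)}
\]
pairwise inequivalent maximum additive $d$-codes.
\end{itemize}
\end{theorem}

Thus exponential growth in $n$ occurs for every minimum distance $d\ge3$ and over every finite field. As far as we know, no superpolynomial lower bound was available for $4\le d\le n-2$.

For odd $d$, the bound \eqref{eq:bound} applies to all codes, so one may ask whether its extremal codes have to be additive. In characteristic two, non-additive examples arise from alternating forms, as in \cite{CCKS}. In odd characteristic, non-semifield symplectic spreads such as those of \cite{BBLP} give examples with $d=n$, but we know of no earlier examples with $d<n$.

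\begin{theorem}\label{th:nonadd}
Let $q$ and $d$ be odd, with $3\le d\le n$. There is a maximum $d$-code in $\sS_n(q)$ that contains $0$ and generates the whole additive group $\sS_n(q)$. In particular, it is not equivalent to an additive code.
\end{theorem}

For odd $n$ and $d=3$ these codes are perfect: the balls of radius one around the codewords partition $\sS_n(q)$. Perfect linear codes were studied in \cite{MZ}.

Several ideas come from earlier work. Schmidt and Zhou \cite{SZ18} showed that puncturing Gabidulin codes produces many inequivalent rectangular codes. For part (a) we puncture an extension of the Tang--Zhou codes to larger parameters; proving that this extension is maximum also confirms the expectation in \cite{TZ}. Bounding ranks by the norm of a skew polynomial follows Sheekey \cite{Sheekey}, and the involution we use also appears in \cite{SZ26}. Part (b) uses the correspondence between symmetric and alternating matrices in characteristic two \cite{CCKS,S10}, which for $d=n$ underlies the semifields of Knuth \cite{Knuth} and Kantor \cite{Kantor}. To separate the codes, we attach to each of them a cone over $\overline{\F}_q$ and show that this cone has almost no $\F_q$-linear symmetries.

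Section \ref{sec:pre} sets up the notation and a determinant lemma. Section \ref{sec:con} contains the constructions and the proof of Theorem \ref{th:nonadd}. In Section \ref{sec:equi} we solve the equivalence problem for the additive families and deduce Theorem \ref{th:main}. Section \ref{sec:conclu} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Fix $N\ge3$. Let $L=\F_{q^N}$, let $\sigma(x)=x^q$, and let $\Tr$ and $\Nm$ be the trace and norm from $L$ to $\F_q$. Put $H=\{x\in L:\Tr(x)=0\}$.

Let $R$ be the ring of skew Laurent polynomials $f=\sum_i a_iX^i$ over $L$, where $Xa=a^qX$. Such an $f$ acts on $L$ by $f(y)=\sum_i a_i\sigma^i(y)$, and it defines the bilinear form
\[
B_f(x,y)=\Tr(x f(y)).
\]
Put $f^*=\sum_i X^{-i}a_i$. Then $B_{f^*}(x,y)=B_f(y,x)$.

Index rows and columns by $0,\dots,N-1$. For an indeterminate $t$, let $P_t$ be the matrix with entries $1$ at $(r,r+1)$ for $r<N-1$, entry $t$ at $(N-1,0)$, and zeros elsewhere. Let $D_a=\diag(a,a^q,\dots,a^{q^{N-1}})$ for $a\in L$. Since $P_tD_a=D_{a^q}P_t$, the map
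\[
f\longmapsto D_f(t)=\sum_i D_{a_i}P_t^{\,i}
\]
is a ring homomorphism. It sends $X^N$ to $tI$. We write $\Delta_f(t)=\det D_f(t)$.

The matrix $D_f(1)$ is the Dickson matrix of $f$. It satisfies
\begin{equation}\label{eq:gram}
B_f(x,y)=\sum_{r,s}D_f(1)_{rs}\,x^{q^r}y^{q^s},
\end{equation}
and its rank equals that of $B_f$; see \cite[Proposition 4.4]{WL}.

\begin{lemma}\label{lem:det}
Let $f=\sum_{i=u}^{v}a_iX^i$ with $a_ua_v\ne0$.
\begin{itemize}
\item[(a)] The lowest and highest exponents of $\Delta_f$ are $u$ and $v$. The coefficient of $t^v$ is $(-1)^{(N-1)v}\Nm(a_v)$.
\item[(b)] $N-\rank B_f\le\ord_{t=1}\Delta_f$.
\item[(c)] $D_{f^*}(t)=D_f(t^{-1})^T$. Applying $\sigma$ to the coefficients of the entries of $D_f(t)$ gives $P_tD_f(t)P_t^{-1}$.
\item[(d)] If $N$ is odd and all exponents of $f$ have the same parity, then $\Delta_f(-t)=\pm\Delta_f(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
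Put $t=z^N$. Conjugation by $\diag(1,z,\dots,z^{N-1})$ turns $P_t$ into $zP_1$ and fixes every $D_a$. Hence
\[
\Delta_f(z^N)=\det\Big(\sum_i z^iD_{a_i}P_1^{\,i}\Big).
\]
The extreme terms of this determinant give (a), and replacing $z$ by $-z$ gives (d).

If $D_f(1)$ has nullity $c$, then after constant column operations $c$ columns of $D_f(t)$ are divisible by $t-1$. This proves (b). Part (c) follows from $P_t^{-1}=P_{1/t}^T$ and $D_{a^q}=P_tD_aP_t^{-1}$.
\end{proof}

We shall also use the following fact. A Laurent polynomial invariant under $t\mapsto t^{-1}$ is a polynomial in $t+t^{-1}$. Since $t+t^{-1}-2=(t-1)^2/t$, it vanishes to even order at $t=1$.

Restriction to a hyperplane lowers the rank of a form by at most two. So puncturing a $(d+2)$-code, where $d\ge1$, gives a $d$-code of the same size.

As in \cite{TZ}, two codes of symmetric matrices are \emph{equivalent}, written $\cong$, if one is the image of the other under a map
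\[
M\longmapsto aP^TM^\theta P+S,
\]
where $a\in\F_q^*$, $P\in\GL(n,q)$, $\theta\in\Aut(\F_q)$ and $S\in\sS_n(q)$. For additive codes we may take $S=0$. We may take $a=1$ if the codes are $\F_q$-linear, and also if $q$ is even, because $a$ is then a square.

For a form $B$ on $H$ and $\theta\in\Aut(L)$, put $B^\theta(x,y)=\theta\big(B(\theta^{-1}x,\theta^{-1}y)\big)$. Every automorphism of $\F_q$ extends to $L$. So for codes on $H$, the maps with $a=1$ and $S=0$ are exactly the maps
\begin{equation}\label{eq:phi}
\Phi:\ B\longmapsto B^\theta(g\,\cdot\,,g\,\cdot\,),\qquad \theta\in\Aut(L),\ g\in\GL(H).
\end{equation}
Note that $|\Aut(L)|=eN$.

\section{Constructions}\label{sec:con}

We build three families. The first two are additive and live on $H$, so $n=N-1$. They will give parts (a) and (b) of Theorem \ref{th:main}. The third family proves Theorem \ref{th:nonadd}.

\subsection{Linear codes for odd $q$}\label{subsec:odd}

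Let $q$ be odd, $N=2k$ and $1\le\delta\le k-1$. Consider the elements
\begin{equation}\label{eq:h}
h=b_kX^k+\sum_{j=\delta}^{k-1}\big(b_jX^j+X^{N-j}b_j\big),\qquad b_k\in\F_{q^k},\ b_\delta,\dots,b_{k-1}\in L.
\end{equation}
They satisfy $h^*=X^{-N}h$, and they define the symmetric forms
\[
B_h(x,y)=\Tr\Big(b_kxy^{q^k}+\sum_{j=\delta}^{k-1}b_j\big(xy^{q^j}+x^{q^j}y\big)\Big).
\]

\begin{proposition}\label{prop:pf}
Let $h\ne0$ be as in \eqref{eq:h}. Then $\rank B_h\ge2\delta$. If $\rank B_h\le2\delta+1$, then $b_\delta$ is a nonzero square in $L$.
\end{proposition}

\begin{proof}
Put $m=k-\delta$. The exponents of $h$ lie between $k-m$ and $k+m$. By Lemma \ref{lem:det}(c),
\begin{equation}\label{eq:fe}
D_h(t^{-1})^T=t^{-1}D_h(t).
\end{equation}
So $t^{-k}\Delta_h(t)$ is invariant under $t\mapsto t^{-1}$, and we may write
\[
t^{-k}\Delta_h(t)=G(t+t^{-1}).
\]
By Lemma \ref{lem:det}(a), $G$ is a nonzero polynomial of degree at most $m$, and its coefficient in degree $m$ is $(-1)^{k+m}\Nm(b_\delta)$. Lemma \ref{lem:det}(b) now gives $\rank B_h\ge N-2m=2\delta$.

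Suppose that $\rank B_h\le2\delta+1$. Then $\Delta_h$ vanishes at $t=1$ to order at least $2m-1$. This order is even, so it equals $2m$. It follows that $b_\delta\ne0$ and
\[
t^{-k}\Delta_h(t)=(-1)^{k+m}\Nm(b_\delta)\,(t+t^{-1}-2)^m.
\]
Setting $t=-1$, we get
\begin{equation}\label{eq:minus}
\Delta_h(-1)=4^m\Nm(b_\delta).
\end{equation}

By \eqref{eq:fe}, the matrix $D=D_h(-1)$ is skew-symmetric, so $\Delta_h(-1)=\Pf(D)^2$. Since $N$ is even, $P_{-1}$ is an orthogonal matrix of determinant $1$. Lemma \ref{lem:det}(c) therefore gives
\[
\Pf(D)^q=\Pf(P_{-1}DP_{-1}^T)=\Pf(D).
\]
Thus $\Pf(D)\in\F_q$. By \eqref{eq:minus}, $\Nm(b_\delta)$ is a square in $\F_q$, which means that $b_\delta$ is a square in $L$.
\end{proof}

For a non-square $\eta\in L$, define
\[
\cT_\eta=\{B_h: h\text{ as in \eqref{eq:h} with } b_\delta\in\eta\F_{q^k}\},
\qquad
\cP_\eta=\{B|_H:B\in\cT_\eta\}.
\]
Every element of $\F_{q^k}$ is a square in $L$, so $b_\delta$ is zero or a non-square. By Proposition \ref{prop:pf}, $\cT_\eta$ is a $(2\delta+2)$-code. Its dimension is $N(k-\delta)$, so it is maximum.

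Put $n=N-1$ and $d=2\delta$. Then $\cP_\eta$ is an $\F_q$-linear $d$-code in $\sS_n(q)$ of dimension $(n+1)(n-d+1)/2$. Hence $\cP_\eta$ is maximum too.

\begin{remark}
For $\delta=k-1$, the code $\cT_\eta$ is a symplectic semifield spread set. For $\delta=k-2$, it is the code $\cT_{N,1,\eta}$ of \cite{TZ}. The proofs above use only that $\sigma$ generates the Galois group of $L$ over $\F_q$. They therefore apply to all the codes $\cT_{N,s,\eta}$ of \cite{TZ}, for every even $N\ge6$.
\end{remark}

\subsection{Additive codes for even $q$}\label{subsec:even}

Let $q$ be even. For a symmetric matrix $M$ over $\F_q$, let $v=v(M)$ be the column vector of square roots of its diagonal entries. Then $x^TMx=(v^Tx)^2$, and $v(M)$ is additive in $M$. For a column vector $\zeta$, put
\[
\tau_\zeta(M)=M+v\zeta^T+\zeta v^T.
\]
The map $\tau_\zeta$ is additive and leaves the diagonal unchanged, so $\tau_\zeta\tau_{\zeta'}=\tau_{\zeta+\zeta'}$. The next lemma is essentially known \cite{CCKS,S10}, and we include its short proof.

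\begin{lemma}\label{lem:twist}
If $d$ is odd and $\rank M\ge d$, then $\rank\tau_\zeta(M)\ge d$.
\end{lemma}

\begin{proof}
Consider the alternating matrix
\[
\widetilde M=\begin{pmatrix}0&v^T\\ v&M+vv^T\end{pmatrix}
=\begin{pmatrix}1&0\\0&M\end{pmatrix}+\begin{pmatrix}1\\ v\end{pmatrix}\begin{pmatrix}1&v^T\end{pmatrix}.
\]
If $Mx=0$, then $v^Tx=0$. So $v$ lies in the column space of $M$, and $\rank\widetilde M$ equals $\rank M$ or $\rank M+1$. As this rank is even, it equals $2\lceil\rank M/2\rceil$.

With $E=\left(\begin{smallmatrix}1&0\\ \zeta&I\end{smallmatrix}\right)$ we have $E\widetilde ME^T=\widetilde{\tau_\zeta(M)}$. Therefore $\tau_\zeta$ preserves $\lceil\rank M/2\rceil$, and the claim follows.
\end{proof}

Now let $N$ and $d$ be odd with $3\le d\le N-2$. Put $n=N-1$ and $m=(N-d)/2$. Since $\Tr(1)=1$, we have $L=\F_q\oplus H$, and the trace form is nondegenerate on $H$. We identify forms on $H$ with forms on $L$ that have $1$ in their radical.

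Let $\cL$ consist of the forms $B_f$ with
\begin{equation}\label{eq:lap}
f=a_0+\sum_{i=1}^m\big(a_iX^i+X^{-i}a_i\big),\qquad a_0=\sum_{i=1}^m\big(a_i+\sigma^{-i}(a_i)\big),
\end{equation}
where $a_1,\dots,a_m\in L$. These are the forms of Schmidt's code \eqref{eq:schmidt} on $L$, with $s=1$, for which $f(1)=0$. By Lemma \ref{lem:det}(a,b), $\rank B_f\ge N-2m=d$ for $f\ne0$. So $\cL$ is a $d$-code in $\sS_n(q)$ of size $q^{Nm}=q^{(n+1)(n-d+1)/2}$.

For a symmetric form $B$ on $H$, let $\ell_B$ be the linear functional with $\ell_B(x)^2=B(x,x)$. For $z\in H$, the twist by the functional $\Tr(z\,\cdot\,)$ reads
\[
\tau_z(B)(x,y)=B(x,y)+\ell_B(x)\Tr(zy)+\Tr(zx)\ell_B(y).
\]
By Lemma \ref{lem:twist}, each code
\[
\cL_z=\tau_z(\cL),\qquad z\in H,
\]
is a maximum additive $d$-code in $\sS_n(q)$.

\subsection{Proof of Theorem \ref{th:nonadd}}\label{subsec:nonadd}

Let $q$, $N$ and $d$ be odd with $3\le d\le N$, and put $m=(N-d+2)/2$. For $a\in L$, let $M_a=aX+X^{-1}a$. These elements form the symplectic spread set of a twisted field; see \cite{BKL}.

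For $a\ne0$, Lemma \ref{lem:det}(a,c,d) gives $\Delta_{M_a}(t)=\Nm(a)(t+t^{-1})$. So $M_a$ acts invertibly on $L$. Let $K_a$ be the inverse map, and put $K_0=0$. Define
\[
\cA=\Big\{\sum_{i=1}^{m-1}\big(a_iX^{2i-1}+X^{-(2i-1)}a_i\big):a_i\in L\Big\},
\qquad
\cN=\{f+K_a: f\in\cA,\ a\in L\}.
\]
The elements of $\cN$ are self-adjoint $\F_q$-linear maps of $L$. We regard them as symmetric forms by means of the trace.

\medskip\noindent\textbf{Step 1: the minimum distance.}
The difference of the words given by two distinct pairs in $\cA\times L$ is $F=f+K_a-K_b$, where $f\in\cA$, and $f\ne0$ if $a=b$. After changing the sign of $F$ if necessary, we are in one of three cases. Put
\[
h=\begin{cases}
f, & \text{if } a=b,\\
M_afM_b+M_b-M_a, & \text{if } a\ne b \text{ and } ab\ne0,\\
M_af+1, & \text{if } a\ne0=b.
\end{cases}
\]
As a map, $h$ equals $F$, $M_aFM_b$ or $M_aF$, respectively. So $h$ and $F$ have the same rank. Also $h\ne0$ in $R$. This is clear if $f=0$, and it follows from the term of highest degree if $f\neq0$.

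All exponents of $h$ have the same parity. By Lemma \ref{lem:det}(d), $\Delta_h$ vanishes to the same order $\nu$ at $t=1$ and at $t=-1$.

In the third case, the exponents of $h$ have absolute value at most $2m-2$. So $\Delta_h$ has at most $2(2m-2)$ nonzero roots, counted with multiplicity, and $\nu\le2m-2$.

In the first two cases, the exponents have absolute value at most $2m-1$, so $\nu\le2m-1$. Here $\Delta_h$ is also invariant under $t\mapsto t^{-1}$. In the first case this holds because $f^*=f$. In the second case,
\[
D_h=D_{M_a}\big(D_f+D_{M_a}^{-1}-D_{M_b}^{-1}\big)D_{M_b},
\]
and each of the three factors $E$ satisfies $E(t^{-1})^T=E(t)$. Hence $\nu$ is even, and again $\nu\le2m-2$.

By Lemma \ref{lem:det}(b), $\rank F\ge N-2m+2=d$ in every case. Thus $\cN$ is a $d$-code of size $q^{Nm}=q^{N(N-d+2)/2}$, so it is maximum.

\medskip\noindent\textbf{Step 2: the group generated by $\cN$.}
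Since $N$ is odd,
\[
K_1=(\sigma+\sigma^{-1})^{-1}=\frac12\sum_{j=0}^{N-1}(-1)^j\sigma^{2j+1}=\sum_{i\in\Z/N\Z}\kappa_i\sigma^i,
\]
where $\kappa_i=\pm\frac12$ for every $i$. Moreover $\kappa_i=\kappa_{-i}$, because $K_1$ is self-adjoint. Hence
\[
\Psi:\ \sum_i c_i\sigma^i\longmapsto\sum_i\kappa_ic_i\sigma^i
\]
is an additive bijection of the space of self-adjoint maps.

For $\lambda\in\F_q^*$ and $b\in L^*$ we have $M_{\lambda b^{1+q}}=\lambda\, bM_1b$. Inverting, and replacing $\lambda$ and $b$ by their inverses, we see that $\cN$ contains
\[
\lambda\, bK_1b=\Psi\Big(\lambda\sum_i b^{1+q^i}\sigma^i\Big).
\]
The argument of $\Psi$ is the form $\lambda\Tr(bx)\Tr(by)$. Forms of rank one generate $\sS_N(q)$, so $\cN$ does too.

\medskip\noindent\textbf{Step 3: conclusion.}
For odd $n$, take $N=n$. For even $n$, take $N=n+1$ and minimum distance $d+2\le N$, and puncture. The result is a maximum $d$-code. It generates $\sS_n(q)$ because restriction to a hyperplane is surjective.

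In both cases the code contains $0$, so the differences of its codewords generate $\sS_n(q)$. Equivalence preserves this property, and no additive $d$-code with $d\ge2$ has it. \qed

\medskip
A ball of radius one in $\sS_n(q)$ has $q^n$ elements. For odd $n$ and $d=3$ we have $|\cN|=q^{n(n-1)/2}$, so $\cN$ is perfect.

\section{Equivalence}\label{sec:equi}

We first prove a rigidity lemma and then apply it to the codes $\cP_\eta$ and $\cL_z$.

Let $\K$ be an algebraic closure of $\F_q$ containing $L$. Identify $L\otimes_{\F_q}\K$ with $\K^{\Z/N\Z}$ by $x\otimes c\mapsto(cx^{q^r})_r$. Then $H\otimes\K$ becomes
\[
\overline H=\Big\{w\in\K^{\Z/N\Z}:\sum_r w_r=0\Big\}.
\]
We extend $\F_q$-linear maps and bilinear forms to $\K$ without changing notation. By \eqref{eq:gram}, the extension of $B_f$ has matrix $D_f(1)$.

Write $\|r\|$ for the distance from $r$ to the nearest multiple of $N$. For $\rho\ge1$, put
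\[
Z_\rho=\{w\in\overline H: w_rw_s=0\text{ whenever }\|r-s\|>\rho\}.
\]

\begin{lemma}\label{lem:rigid}
Let $\rho\ge1$ and $N\ge2\rho+3$. Then $Z_\rho$ contains a subspace of dimension $\rho$. If $g\in\GL(H)$ satisfies $gZ_\rho=Z_\rho$, then $g=\lambda\sigma^j$ for some $\lambda\in\F_q^*$ and some integer $j$.
\end{lemma}

\begin{proof}
Call a nonempty set $S\subseteq\Z/N\Z$ a \emph{clique} if $\|r-s\|\le\rho$ for all $r,s\in S$. Let $\overline H_S$ be the space of vectors in $\overline H$ supported on $S$. It has dimension $|S|-1$, and $Z_\rho$ is the union of the spaces $\overline H_S$ over all cliques $S$.

We claim that a clique has at most $\rho+1$ elements, and that those of size $\rho+1$ are the arcs $\{i,\dots,i+\rho\}$. The argument is that of Katona's cycle lemma \cite{Katona}. We may assume $0\in S$, so that $S\subseteq\{-\rho,\dots,\rho\}$. Since $N\ge2\rho+3$, both $\|\rho+1\|$ and $\|\rho+2\|$ exceed $\rho$. So for $1\le i\le\rho$, the set $S$ contains at most one of $i$ and $i-\rho-1$. This gives $|S|\le\rho+1$.

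If equality holds, then $S$ contains exactly one element of each of these pairs. If $i\in S$ with $2\le i\le\rho$, then $i-\rho-2\notin S$, and so $i-1\in S$. Hence $S=\{j-\rho,\dots,j\}$ for some $j$. This proves the claim.

As $\K$ is infinite, a subspace contained in $Z_\rho$ lies in a single $\overline H_S$. So the $\rho$-dimensional subspaces contained in $Z_\rho$ are exactly the $N$ spaces
\[
U_i=\overline H_{\{i,\dots,i+\rho\}},\qquad i\in\Z/N\Z.
\]
The map $g$ permutes them.

Let $\varphi$ be the map $x\otimes c\mapsto x\otimes c^q$. In coordinates, $(\varphi w)_r=w_{r-1}^q$, so $\varphi U_i=U_{i+1}$. Since $g$ is defined over $\F_q$, it commutes with $\varphi$. Hence there is a $j$ with $gU_i=U_{i+j}$ for all $i$.

The extension of $\sigma$ is given by $(\sigma w)_r=w_{r+1}$, so $\sigma U_i=U_{i-1}$. Therefore $\sigma^jg$ fixes every $U_i$. It also fixes every line
\[
U_{i+1-\rho}\cap U_i=\langle e_i-e_{i+1}\rangle,
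\]
where the $e_i$ are the standard basis vectors. The $N$ vectors $e_i-e_{i+1}$ span $\overline H$, and the only linear relation among them, up to a scalar, is that their sum is zero. Consequently they all have the same eigenvalue. So $\sigma^jg$ is a scalar, which lies in $\F_q^*$ because $\sigma^jg\in\GL(H)$.
\end{proof}

\begin{theorem}\label{th:eq-odd}
In the setting of Section \ref{subsec:odd}, let $\delta\ge2$, and let $\eta,\eta'\in L$ be non-squares. Then $\cP_\eta\cong\cP_{\eta'}$ if and only if $\eta'\in\theta(\eta)\F_{q^k}^*$ for some $\theta\in\Aut(L)$.
\end{theorem}

\begin{proof}
We have $\cP_\eta^{\,\theta}=\cP_{\theta(\eta)}$, so the condition is sufficient. For the converse, we compute the cone
\[
Z=\{w\in\overline H: B(w,w)=0\text{ for all }B\in\cP_\eta\}.
\]

Let one coefficient in \eqref{eq:h} vary at a time, and use the linear independence of field automorphisms. The coefficients $b_j$ with $\delta<j\le k$ give the equations
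\begin{equation}\label{eq:far}
w_rw_{r+j}=0\qquad(r\in\Z/N\Z,\ \delta<j\le k).
\end{equation}
The coefficient $b_\delta\in\eta\F_{q^k}$ gives the equations
\begin{equation}\label{eq:tied}
\eta^{q^r}w_rw_{r+\delta}+\eta^{q^{r+k}}w_{r+k}w_{r+k+\delta}=0\qquad(r\in\Z/N\Z).
\end{equation}
By \eqref{eq:far} with $j=k$, at least one of $w_r$ and $w_{r+k}$ is zero. So one term of \eqref{eq:tied} vanishes, and hence both do. This shows that $Z=Z_{\delta-1}$, whatever the value of $\eta$.

Suppose that a map \eqref{eq:phi} sends $\cP_\eta$ to $\cP_{\eta'}$. Then $B\mapsto B(g\,\cdot\,,g\,\cdot\,)$ sends $\cP_{\theta(\eta)}$ to $\cP_{\eta'}$, so $gZ_{\delta-1}=Z_{\delta-1}$. Since $N\ge2\delta+2$, Lemma \ref{lem:rigid} applies and gives $g=\lambda\sigma^j$. Therefore $\cP_{\eta'}=\cP_{\eta''}$, where $\eta''=\sigma^{-j}\theta(\eta)$.

By Proposition \ref{prop:pf}, every nonzero $h$ in \eqref{eq:h} has $\rank B_h\ge2\delta\ge4$. So the linear map $h\mapsto B_h|_H$ is injective on the space \eqref{eq:h}. The equality $\cP_{\eta'}=\cP_{\eta''}$ thus forces $\eta'\F_{q^k}=\eta''\F_{q^k}$.
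\end{proof}

\begin{theorem}\label{th:eq-even}
In the setting of Section \ref{subsec:even}, assume that $(q,n,d)\ne(2,4,3)$, and let $z,z'\in H$. Then $\cL_z\cong\cL_{z'}$ if and only if $z'=\lambda\theta(z)$ for some $\lambda\in\F_q^*$ and $\theta\in\Aut(L)$.
\end{theorem}

\begin{proof}
For a code $\cC$ on $H$, let $\overline\cC$ be the $\K$-span of the matrices \eqref{eq:gram} of its forms, and put
\[
Y(\cC)=\{w\in\overline H: ww^T\in\overline\cC\}.
\]
Let $\hat g\in\GL(H)$ denote the adjoint of $g$ with respect to the trace form. The map $B\mapsto B(g\,\cdot\,,g\,\cdot\,)$ replaces $Y(\cC)$ by $\hat g\,Y(\cC)$.

The matrices in $\overline\cL$ are symmetric, have zero row sums, and vanish at the positions $(r,s)$ with $\|r-s\|>m$. The space of all such matrices has dimension $Nm=\dim\cL$, so it equals $\overline\cL$. Hence
\begin{equation}\label{eq:Y}
Y(\cL)=Z_m.
\end{equation}
Note that $N=2m+d\ge2m+3$.

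\medskip\noindent\textbf{Step 1: if $q>2$ and $z\ne0$, then $\cL_z\not\cong\cL$.}
Otherwise $\cL_z$ is $\F_q$-linear. Take $\lambda\in\F_q\setminus\F_2$ and $B\in\cL$. Then $\cL_z$ contains $\tau_z(\lambda^2B)+\lambda^2\tau_z(B)$, which is the form
\[
(\lambda+\lambda^2)\big(\ell_B(x)\Tr(zy)+\Tr(zx)\ell_B(y)\big).
\]
This form has rank at most $2<d$, so it is zero. Hence $\ell_B$ is a multiple of $\Tr(z\,\cdot\,)$ for every $B\in\cL$.

On the other hand, for $f$ as in \eqref{eq:lap} we have $\ell_{B_f}(x)=\Tr(\sqrt{a_0}\,x)$. By Hilbert's Theorem 90, $a_0$ takes every value in $H$, and so does $\sqrt{a_0}$. As $\dim H\ge2$, this is a contradiction.

\medskip\noindent\textbf{Step 2: if $q=2$ and $z\ne0$, then $\cL_z\not\cong\cL$.}
Put $z_r=z^{2^r}$. If $B$ has matrix $(B_{rs})$, then $\ell_B(x)=B(x,x)=\sum_rB_{r-1,r-1}x^{2^r}$. So $\tau_z$ acts on matrices by
\[
B_{rs}\longmapsto B_{rs}+B_{r-1,r-1}z_s+B_{s-1,s-1}z_r.
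\]
This formula defines a $\K$-linear involution, which maps $\overline{\cL_z}$ onto $\overline\cL$.

Let $w\in Y(\cL_z)$, and put $y_r=w_r/z_r$ and $\epsilon_r=y_r+y_{r+1}$. The image of $ww^T$ lies in $\overline\cL$, and $z_r=z_{r-1}^2$. Therefore
\begin{equation}\label{eq:y}
y_ry_s=y_{r-1}^2+y_{s-1}^2\qquad\text{for }m+1\le s-r\le m+d-1.
\end{equation}
Adding the equations for $(r,s)$ and $(r,s+1)$, we obtain
\begin{equation}\label{eq:eps}
y_r\epsilon_s=\epsilon_{s-1}^2\qquad\text{for }m+1\le s-r\le m+d-2.
\end{equation}
This range is nonempty because $d\ge3$. So if one $\epsilon_s$ is zero, then all of them are. In that case $y$ is constant, and \eqref{eq:y} gives $w=0$. Hence every nonzero $w\in Y(\cL_z)$ has $\epsilon_s\ne0$ for all $s$. Since $\epsilon_0$ is linear in $w$, the set $Y(\cL_z)$ contains no subspace of dimension two.

Suppose that $\cL_z\cong\cL$. By \eqref{eq:Y} and Lemma \ref{lem:rigid}, $Y(\cL_z)$ contains a subspace of dimension $m$. So $m=1$, and then $d\ge5$ because $(n,d)\ne(4,3)$. Now \eqref{eq:eps} holds for both $r=s-2$ and $r=s-3$. Adding these two equations gives $\epsilon_{s-3}\epsilon_s=0$. Thus $Y(\cL_z)=\{0\}$, a contradiction.

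\medskip\noindent\textbf{Step 3: the general case.}
Let $\Phi$ be as in \eqref{eq:phi}. The definition of the twist gives
\begin{equation}\label{eq:conj}
\Phi\circ\tau_z=\tau_{\hat g\theta(z)}\circ\Phi.
\end{equation}
Suppose that $\Phi(\cL_z)=\cL_{z'}$. Then $\Phi(\cL)=\cL_{z'+\hat g\theta(z)}$. By Steps 1 and 2, we get $z'=\hat g\theta(z)$ and $\Phi(\cL)=\cL$. Since $\cL^\theta=\cL$, it follows from \eqref{eq:Y} that $\hat gZ_m=Z_m$. Lemma \ref{lem:rigid} gives $\hat g=\lambda\sigma^j$, so $z'=\lambda\sigma^j\theta(z)$, as required.

Conversely, if $g$ is a scalar $\lambda\in\F_q^*$, then $\Phi(\cL)=\cL$. By \eqref{eq:conj}, $\Phi(\cL_z)=\cL_{\lambda\theta(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $N=n+1$.

For (a), take $k=N/2$ and $\delta=d/2$, so that $2\le\delta\le k-1$. Exactly $(q^k+1)/2$ cosets of $\F_{q^k}^*$ in $L^*$ consist of non-squares. By Theorem \ref{th:eq-odd}, the equivalence classes of the maximum codes $\cP_\eta$ correspond to the orbits of $\Aut(L)$ on these cosets. Each orbit has at most $eN$ elements.

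For (b), Theorem \ref{th:eq-even} matches the equivalence classes of the maximum codes $\cL_z$ with the orbits on $H$ of the maps $z\mapsto\lambda\theta(z)$. We have $|H|=q^n$, and each orbit has at most $(q-1)eN$ elements.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}

We have shown that there are exponentially many inequivalent maximum additive $d$-codes in $\sS_n(q)$ when $3\le d<n$ and $n\equiv q\not\equiv d\pmod2$. We have also shown that, for odd $q$ and odd $d\ge3$, maximum codes need not be additive.

Theorem \ref{th:main} does not cover the other parity classes. Each of our two additive families combines two choices: a hyperplane or a point of $L$, and a twist. Multiplication by $L^*$ can normalize one choice but not both, and this is the source of the exponential count. In the other classes we know of at most one such choice. It would be particularly interesting to decide whether exponentially many maximum codes exist when $n-d$ is even and $4\le d\le n-2$.

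Our results also leave open the largest size of a non-additive $d$-code for even $d$. The infinite families known to us that exceed \eqref{eq:bound} all have $d=2$; see \cite{CMP,MeZ}.

\end{document}
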